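\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zpos}{\mathbb{Z}_{>0}}
\newcommand{\Znn}{\mathbb{Z}_{\geq 0}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\title[Orbits on Mordell--Schinzel surfaces]{Orbits and growth of positive integral points on Mordell--Schinzel surfaces}
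\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the positive integral points of the surfaces $xyz=G(x,y)$, where $G$ has nonnegative coefficients and nonzero constant term. De Saint Germain and Zhang conjectured when these points are Zariski dense and when they form infinitely many automorphism orbits. We prove their conjecture in affine type, which completes the classification of Zariski density. In indefinite type we prove it unless $G(x,0)$ and $G(0,y)$ are both monic and irreducible with constant term $1$. We also show that the number of positive integral points on $xyz=x^2+2y^2+1$ grows faster than every power of the logarithm of the height. This disproves a conjecture of Browning and Wilsch.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Mordell--Schinzel surfaces}
A polynomial $G\in\Z[x,y]$ defines the Mordell--Schinzel surface
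\[
Y_G=\{(x,y,z)\in\A^3: xyz=G(x,y)\}.
\]
Put $A(x)=G(x,0)$, $B(y)=G(0,y)$ and $c=G(0,0)$. The bidegree of $G$ is $(m,n)=(\deg A,\deg B)$, and $a$ and $b$ are the leading coefficients of $A$ and $B$. We write $Y_G(\Zpos)$ for the set of integral points with positive coordinates, and $\Aut^+_\Z(Y_G)$ for the group of automorphisms over $\Z$ that preserve this set. The cases $mn<4$, $mn=4$ and $mn>4$ are called finite, affine and indefinite type.

\subsection{Density and orbits}
Mordell \cite{Mor} introduced a recursive construction of integral points on $Y_G$. Schinzel \cite[Theorem~4]{Sch} used it to show that $Y_G(\Z)$ is infinite when $m,n\geq3$ and $|abc|>1$. Koll\'ar and Villalobos-Paz \cite{KVP} explained the recursion by an automorphism of infinite order, and Koll\'ar and Li \cite{KL} proved infinitude for all $G$ of bidegree $(3,3)$.

For $G\in\Znn[x,y]$ with $c\neq0$, the main theorem of de Saint Germain and Zhang \cite[\S1.3]{dSGZ} says that $Y_G(\Zpos)$ is finite if $mn<4$, infinite if $mn=4$, and Zariski dense if $mn>4$. When $mn=4$ and $abc^{m+n-4}=1$, they show that it is not dense, that it has finitely many $\Aut_\Z^+(Y_G)$-orbits, and that it has $C_G\log N+O(1)$ points with $\max(x,y)\leq N$. They predict the following for the other cases.

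\begin{conjecture}[{\cite[Conjecture~2]{dSGZ}}]\label{conj}
Let $G\in\Znn[x,y]$ with $c\neq0$.
\begin{enumerate}[label=(\roman*)]
\item For $mn=4$ and $abc^{m+n-4}>1$, the set $Y_G(\Zpos)$ is Zariski dense and has infinitely many $\Aut^+_\Z(Y_G)$-orbits.
\item For $mn>4$, it has infinitely many $\Aut^+_\Z(Y_G)$-orbits.
\end{enumerate}
\end{conjecture}

They verify the density in (i) for $G=ax^2+by^2+c$, and (ii) for $G=x^3+y^2+1$ \cite[\S\S6.3, 7.1]{dSGZ}. For $G=x^3+y^3+1$, part (ii) can also be read off from the lower bound for the number of points in \cite[(48.5)]{KVP}.

\subsection{Main results}
Let $\Aut_\C(Y_G)$ be the group of all automorphisms of the complex surface. Each $\Aut^+_\Z(Y_G)$-orbit lies in an $\Aut_\C(Y_G)$-orbit, so the orbit statements below are stronger than those conjectured.

\begin{maintheorem}\label{thm:A}
Let $G\in\Znn[x,y]$ have bidegree $(m,n)$ and $c\neq0$.
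\begin{enumerate}[label=(\roman*)]
\item If $mn=4$ and $abc^{m+n-4}>1$, then $Y_G(\Zpos)$ is Zariski dense and meets infinitely many $\Aut_\C(Y_G)$-orbits.
\item If $mn>4$ and $abc>1$, then $Y_G(\Zpos)$ meets infinitely many $\Aut_\C(Y_G)$-orbits.
\item If $mn>4$, $abc=1$, and $A$ or $B$ is reducible over $\Q$, then $Y_G(\Zpos)$ meets infinitely many $\Aut_\C(Y_G)$-orbits.
\end{enumerate}
\end{maintheorem}

Together with the theorem of \cite{dSGZ} recalled above, part (i) decides Zariski density for every $G$.

\begin{corollary}
Let $G\in\Znn[x,y]$ with $c\neq0$. Then $Y_G(\Zpos)$ is Zariski dense if and only if either $mn>4$, or $mn=4$ and $abc^{m+n-4}>1$. When $mn=4$, it is dense if and only if it has infinitely many $\Aut_\Z^+(Y_G)$-orbits.
\end{corollary}

The polynomial $t^m+1$ is reducible unless $m$ is a power of $2$. Part (iii) therefore gives the following.

\begin{corollary}
If $mn>4$ is not a power of $2$, then the positive integral points of $xyz=x^m+y^n+1$ form infinitely many orbits.
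\end{corollary}

\begin{remark}
Theorem~\ref{thm:A} does not prove all of Conjecture~\ref{conj}. It leaves open the case where $mn>4$, $a=b=c=1$, and $A$ and $B$ are both irreducible; an example is $G=x^4+y^2+1$. Our points are all obtained by setting the coordinates of a suitable torus chart equal to $1$. In the remaining case we know only finitely many such charts up to automorphism.
\end{remark}

Our second result shows how badly the logarithmic count of \cite{dSGZ} can fail in affine type once $abc^{m+n-4}>1$.

\begin{maintheorem}\label{thm:B}
Let $G=x^2+by^2+1$ with $b\geq2$. For all sufficiently large $N$,
\[
\#\{(x,y,z)\in Y_G(\Zpos):\max(x,y,z)\leq N\}\geq\exp\left((\log N)^{1/(3\log\log\log N)}\right).
\]
No point of $Y_G(\Zpos)$ lies in the image of a nonconstant morphism $\A^1_\C\to Y_{G,\C}$.
\end{maintheorem}

Browning and Wilsch call a smooth affine cubic surface log K3 if its boundary in the minimal resolution of its projective closure is an anticanonical divisor with strict normal crossings. They conjecture that such a surface has $O((\log N)^e)$ integral points of height at most $N$ outside its $\A^1$-curves over $\Z$, for an explicit exponent $e$ \cite[Conjecture~1.1]{BW}. Koll\'ar and Li \cite{KL} record a similar expectation for Mordell--Schinzel surfaces. The bound in Theorem~\ref{thm:B} exceeds every power of $\log N$.

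\begin{corollary}\label{cor:BW}
The conjecture of Browning and Wilsch fails for $xyz=x^2+2y^2+1$, and no other exponent $e$ makes it true.
\end{corollary}

Their finer prediction \cite[Heuristic~1.2]{BW} assumes that the integral points are not thin. We make no claim about it.

\subsection{Proof overview and organisation}
Section~\ref{sec:coords} recalls the cluster variables $X_k$ of $Y_G$, scaled so that the shift $X_k\mapsto X_{k+4}$ is an automorphism $\sigma$ over $\Q$. In Section~\ref{sec:aut} we check that $\langle\sigma\rangle$ has finite index in $\Aut_\C(Y_G)$. It then suffices to separate $\sigma$-orbits.

Section~\ref{sec:drift} proves Theorem~\ref{thm:A}(i) and (ii). The points used there are a version of the monomial solutions of Mordell and Schinzel, or equivalently of the unitary friezes of \cite[\S5.2]{dSGZ}. We show that the $\sigma$-invariant quantity $\inf_k X_k$ is positive at each of these points but tends to zero along the sequence. In affine type their rate of growth also prevents them from lying on a curve.

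When $abc=1$ those points form finitely many orbits, and Section~\ref{sec:red} uses a different construction. A factorisation of $A$ leads to a system of three divisibility conditions, whose mutations are those of a generalised cluster algebra of rank three. On a logarithmic scale, its solutions go to infinity in at least three directions. Finitely many $\sigma$-orbits can account for only two.

Section~\ref{sec:count} proves Theorem~\ref{thm:B} by attaching a point of height $b^{O(r^2)}$ to each divisor of $b^r+1$. The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} do not rely on the results of \cite{dSGZ}.

\section{Cluster coordinates}\label{sec:coords}
In this section we set up the torus charts of $Y_G$ and two ways of measuring size in them. From now on $G\in\Znn[x,y]$, $c>0$, $mn\geq4$ and $Y=Y_G$.

The positive integral points are the integral points with $x,y>0$. Terms of $G$ divisible by $xy$ can be absorbed into $z$ without changing $x$ or $y$. We may therefore assume that $G=A(x)+B(y)-c$.

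\subsection{The exchange relations}
Let $F\in\Q[t]$ have constant term $1$, degree $d\geq1$ and leading coefficient $\ell$. Put $F^\vee(t)=\ell^{-1}t^dF(1/t)$. This polynomial has constant term $1$ and leading coefficient $1/\ell$, and $F^{\vee\vee}=F$. Given two such polynomials $F_0$ and $F_1$, define $F_k\in\Q[t]$ and $X_k\in\Q(x,y)$ for $k\in\Z$ by
\begin{equation}\label{eq:exchange}
F_{k+2}=F_k^\vee,\qquad X_0=x,\quad X_1=y,\qquad X_{k-1}X_{k+1}=F_k(X_k).
\end{equation}
The next lemma is a form of the Laurent phenomenon; compare \cite[\S26]{KVP} and \cite[\S\S3--4]{dSGZ}.

\begin{lemma}\label{lem:laurent}
Let $\Lambda\subset\Q$ be a subring, and suppose that $F_0,F_1\in\Lambda[t]$ have leading coefficients in $\Lambda^\times$. Put $Z=(F_0(x)+F_1(y)-1)/xy$. Then for every $k$,
\[
\Lambda[x,y,Z]=\Lambda[X_{k-1},X_k,X_{k+1},X_{k+2}]\subset\Lambda[X_k^{\pm1},X_{k+1}^{\pm1}].
\]
\end{lemma}

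\begin{proof}
Call the middle ring $R_k$. The inclusion is clear from \eqref{eq:exchange}. With $F^*=(F-1)/t$, we have
\[
X_2=yZ-F_0^*(x),\qquad X_{-1}=xZ-F_1^*(y),\qquad Z=X_{-1}X_2-F_0^*(x)F_1^*(y),
\]
so $R_0=\Lambda[x,y,Z]$. Modulo $X_{k+1}R_k$ we have $X_kX_{k+2}\equiv1$ and $F_k(X_k)\equiv0$. Hence $F_k^\vee(X_{k+2})\equiv0$, which says that $X_{k+3}\in R_k$. Symmetrically $X_{k-2}\in R_k$. Thus $R_{k\pm1}\subset R_k$ for all $k$.
\end{proof}

Unless stated otherwise we take $F_0=A/c$ and $F_1=B/c$. Then $Z=z/c$ and $\Q[x,y,Z]=\Q[Y]$. Let $d_k$ and $\ell_k$ be the degree and leading coefficient of $F_k$. Thus $d_kd_{k+1}=mn$, $d_{k+2}=d_k$ and $\ell_k\ell_{k+2}=1$.

By Lemma~\ref{lem:laurent}, the open set $X_kX_{k+1}\neq0$ of $Y_\Q$ is a torus with coordinates $X_k,X_{k+1}$. We call it the $k$th chart. Since $F_{k+4}=F_k$, the lemma also gives an automorphism $\sigma$ of $Y_\Q$ with
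\[
\sigma^*X_k=X_{k+4}\qquad(k\in\Z).
\]
This is the automorphism of \cite[Theorem~3]{KVP}, up to inversion. All $F_k$ have nonnegative coefficients, so the set $Y(\R_{>0})$ of positive real points is the positive quadrant of every chart. If $abc=1$, we may take $\Lambda=\Z$. In that case $\sigma$ preserves $Y(\Zpos)$, and the $X_k$ take positive integer values on it.

Interchanging $x$ and $y$ replaces $X_k$ by $X_{1-k}$. We use this symmetry freely.

\subsection{Monomial valuations}
Let $v$ be a real valuation of $\Q(x,y)$ or $\C(x,y)$. We call $v$ \emph{monomial} in the $k$th chart if
\[
v\Big(\sum c_{ij}X_k^iX_{k+1}^j\Big)=\min_{i,j}v\big(c_{ij}X_k^iX_{k+1}^j\big)
\]
for all Laurent polynomials.

\begin{lemma}\label{lem:monomial}
A valuation that is monomial in one chart is monomial in every chart.
\end{lemma}

\begin{proof}
Suppose that $v$ is monomial in the $k$th chart. For polynomials $f_i$ we have
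\[
\sum_i f_i(X_{k+1})X_{k+2}^i=\sum_i f_i(X_{k+1})F_{k+1}(X_{k+1})^iX_k^{-i}.
\]
The summands on the right involve distinct powers of $X_k$. So the value of the sum is $\min_i\big(v(f_i(X_{k+1}))+i\,v(X_{k+2})\big)$, and $v$ is monomial in chart $k+1$. The step to chart $k-1$ is symmetric.
\end{proof}

\subsection{Logarithmic coordinates}
For $P\in Y(\R_{>0})$ put
\[
\eta_k(P)=d_k^{-1/2}\log\big(\ell_kX_k(P)^{d_k}\big),
\]
so that $\eta_k(\sigma P)=\eta_{k+4}(P)$. The exchange relation becomes
\begin{equation}\label{eq:eta}
\eta_{k-1}+\eta_{k+1}=\sqrt{d_{k+1}}\,\log F_k(X_k)=\sqrt{mn}\,\eta_k+\varepsilon_k,
\end{equation}
where $\varepsilon_k=\sqrt{d_{k+1}}\log\big(F_k(X_k)/\ell_kX_k^{d_k}\big)$. There is a constant $K$, depending only on $G$, such that
\begin{equation}\label{eq:error}
0\leq\varepsilon_k\leq Ke^{-\eta_k/\sqrt{d_k}}\qquad\text{whenever }\eta_k\geq0.
\end{equation}
Since $F_k(t)\geq\max(1,\ell_kt^{d_k})$ for $t>0$, the sequence $h_k=\eta_k(P)$ satisfies
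\begin{equation}\label{eq:convex}
h_{k-1}+h_{k+1}\geq\max(0,\sqrt{mn}\,h_k)\qquad(k\in\Z).
\end{equation}

\begin{lemma}\label{lem:convex}
A real sequence satisfying \eqref{eq:convex} is convex and bounded below. If it is not constant, then it tends to $+\infty$ as $k\to+\infty$ or as $k\to-\infty$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:convex} is at least $2h_k$, so the sequence is convex. This also gives the last assertion. A convex sequence that is unbounded below tends to $-\infty$ in one direction, which is incompatible with $h_{k-1}+h_{k+1}\geq0$.
\end{proof}

Finally, let $\lambda\geq1$ be defined by $\lambda+\lambda^{-1}=\sqrt{mn}$.

\section{Automorphisms}\label{sec:aut}
In this section we reduce the study of orbits to the single automorphism $\sigma$.

\begin{proposition}\label{prop:aut}
The group $\langle\sigma\rangle$ has finite index in $\Aut_\C(Y)$. In particular, every $\Aut_\C(Y)$-orbit is a finite union of $\sigma$-orbits.
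\end{proposition}

This follows from \cite{KVP} for $m=n=3$ and from Blanc--Dolgachev \cite{BD} for $G=x^m+y^n+1$. We need it in all bidegrees with $mn\geq4$ and for singular $Y$, so we include a proof. It uses the action of automorphisms on monomial valuations, a standard tool for such surfaces; see \cite{GHK,Abb,Liu}.

\subsection{Chambers}
Let $V$ be the set of functions $\delta=-v$, where $v$ is a monomial valuation of $\C(x,y)$ that is trivial on $\C$. Write $\delta_k=\delta(X_k)$. Each pair $(\delta_k,\delta_{k+1})$ identifies $V$ with $\R^2$, and
\[
\delta_{k-1}+\delta_{k+1}=d_k\max(0,\delta_k).
\]
We give $V$ the linear structure and lattice defined by $(\delta_0,\delta_1)$. Put
\[
C_k=\{\delta_k\leq0,\ \delta_{k+1}\leq0\},\qquad
\cK=\{\delta_0,\delta_1\geq0,\ m\delta_0^2+n\delta_1^2\leq mn\,\delta_0\delta_1\}.
\]
The cone $\cK$ is bounded by the rays $\sqrt n\,\delta_1=\lambda^{\pm1}\sqrt m\,\delta_0$, which coincide when $mn=4$. Let $r$ be the ray with exponent $-1$.

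\begin{lemma}\label{lem:chambers}
\begin{enumerate}
\item The $C_k$ cover $V\setminus\cK$. For $k\geq2$ they are consecutive sectors which converge to $r$ from one side as $k\to\infty$.
\item A point $\delta\in V$ lies in $\cK$ if and only if $\delta(f)\geq0$ for all nonzero $f\in\C[Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets $C_{-1},C_0,C_1$ are the three quadrants other than the positive one. Define $U_0=0$, $U_1=1$ and $U_{i+1}=\sqrt{mn}\,U_i-U_{i-1}$. Then $U_i>0$ for $i\geq1$, and $U_{i-1}/U_i$ increases from $0$ to $\lambda^{-1}$.

Let $\rho_k\in V$ be the point with $\delta_k=-1$ and $\delta_{k\pm1}=0$. At $\rho_k$ we have $\sqrt{d_j}\,\delta_j=\sqrt{d_k}\,U_{k-1-j}$ for $j<k$. In the coordinates $(\delta_k,\delta_{k+1})$, the set $C_k$ is spanned by $\rho_k$ and $\rho_{k+1}$. By descending induction, each $\delta_j$ with $j<k$ is linear and nonnegative on it. So for $k\geq2$, $C_k$ is the sector of the positive quadrant given by
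\[
\frac{U_{k-2}}{U_{k-1}}\leq\frac{\sqrt n\,\delta_1}{\sqrt m\,\delta_0}\leq\frac{U_{k-1}}{U_k}.
\]
By symmetry, the $C_k$ with $k\leq-2$ fill the part of the positive quadrant on the other side of $\cK$.

(2) If $\delta\notin\cK$, then $\delta$ is a nonzero point of some $C_k$, so $\delta(X_k)<0$ or $\delta(X_{k+1})<0$.

Conversely, let $\delta\in\cK$ be nonzero, so that $\delta_0,\delta_1>0$. Write a nonzero $f\in\C[Y]$ as a Laurent polynomial $\sum f_i(y)x^i$. Let $-p$ and $-q$ be the least exponents of $x$ and $y$ in $f$. Since $f=\sum f_i(y)F_1(y)^iX_2^{-i}$ is also a Laurent polynomial in $y$ and $X_2$, the polynomial $F_1^p$ divides $f_{-p}$ when $p>0$. Whatever the sign of $p$, it follows that $f$ contains a monomial $x^{-p}y^j$ with $j\geq np-q$. Put $S=p\delta_0+q\delta_1$. Using the same argument with $x$ and $y$ interchanged, we get
\[
\delta(f)\geq\max(0,\ np\,\delta_1,\ mq\,\delta_0)-S.
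\]
If $\delta(f)<0$, then $S>0$, $p<S/(n\delta_1)$ and $q<S/(m\delta_0)$. This gives
\[
S=p\delta_0+q\delta_1<S\,\frac{m\delta_0^2+n\delta_1^2}{mn\,\delta_0\delta_1}\leq S,
\]
a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:aut}}
At a singular point of $Y_\C$ we have $xy=0$. If $x=0$, then $B(y)=0$ and $yz=A'(0)$, and the case $y=0$ is symmetric. So $Y_\C$ is a hypersurface with finitely many singular points, and it is normal. The residue form $\omega=dx\wedge dy/xy$ is regular and nowhere zero on its smooth locus.

A unit of $\C[Y]$ is a monomial in every chart. Comparing charts $-1$, $0$ and $1$ shows that it is constant. Hence each $\phi\in\Aut_\C(Y)$ satisfies $\phi^*\omega=\kappa_\phi\,\omega$ with $\kappa_\phi\in\C^\times$. By \eqref{eq:exchange}, $\omega=d\log X_k\wedge d\log X_{k+1}$ for every $k$, so $\kappa_\sigma=1$.

{\bf Step 1: the action on $V$.}
Put $f=\phi^*x$ and $g=\phi^*y$. These Laurent polynomials satisfy
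\[
xy(f_xg_y-f_yg_x)=\kappa_\phi fg.
\]
Suppose that $\delta_0$ and $\delta_1$ are linearly independent over $\Q$. Then $f$ and $g$ each have a unique monomial on which $\delta$ is largest; call the exponent vectors $\mathbf p$ and $\mathbf q$. Comparing the coefficients of the monomial with exponent $\mathbf p+\mathbf q$ gives $\det(\mathbf p,\mathbf q)=\kappa_\phi\neq0$. So $\delta$ takes distinct values on the products $f^ig^j$. It follows that $\delta\circ\phi^*$ is the point of $V$ with coordinates $(\delta(f),\delta(g))$. By continuity this holds for all $\delta\in V$.

Thus $T_\phi(\delta)=\delta\circ\phi^*$ defines an action of $\Aut_\C(Y)$ on $V$ by homeomorphisms. On each of finitely many sectors, $T_\phi$ is given by an integer matrix of determinant $\kappa_\phi$. The same holds for $\phi^{-1}$, so $\kappa_\phi=\pm1$. Let $\Gamma$ be the subgroup where $\kappa_\phi=1$. It has index at most two and contains $\sigma$.

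{\bf Step 2: the germ at $r$.}
By Lemma~\ref{lem:chambers}(2), $T_\phi$ preserves $\cK$. For $\phi\in\Gamma$ it also preserves orientation, so it preserves $r$ and each side of $r$. On a small sector adjacent to $r$ and containing the $C_k$ with $k$ large, $T_\phi$ is given by one matrix $M_\phi\in\SL_2(\Z)$. The map $\phi\mapsto M_\phi$ is a homomorphism from $\Gamma$ to the stabiliser of $r$ in $\SL_2(\Z)$.

This stabiliser is trivial or infinite cyclic. Indeed, for a rational ray it is the group of integral shears fixing the ray. For an irrational ray, the eigenvalue on the ray embeds it in $\R_{>0}$, and the image is discrete because traces are integers. Since $T_\sigma(C_k)=C_{k-4}$, we have $M_\sigma\neq1$. It remains to show that $\phi\mapsto M_\phi$ has finite kernel.

{\bf Step 3: the kernel.}
Suppose that $M_\phi=1$. For large $k$, the map $T_\phi$ is the identity on $C_{k-1}\cup C_k\cup C_{k+1}$. This set contains the four points with $(\delta_k,\delta_{k+1})=(\pm1,0)$ or $(0,\pm1)$. Hence $\phi^*X_k$, as a Laurent polynomial in the $k$th chart, has the same largest and smallest exponents as $X_k$ in each variable. So $\phi^*X_k=uX_k$, and likewise $\phi^*X_{k+1}=u'X_{k+1}$, with $u,u'\in\C^\times$. Now
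\[
\phi^*X_{k+2}=u^{-1}X_{k+2}\,F_{k+1}(u'X_{k+1})/F_{k+1}(X_{k+1})
\]
is a Laurent polynomial in chart $k+1$. This forces $F_{k+1}(u't)=F_{k+1}(t)$, so $(u')^{d_{k+1}}=1$. Symmetrically $u^{d_k}=1$. One value of $k$ serves for any finite set of elements of the kernel, so the kernel has at most $mn$ elements. \qed

\section{The case \texorpdfstring{$abc^{m+n-4}>1$}{of non-unit coefficients}}\label{sec:drift}
In this section we prove Theorem~\ref{thm:A}(i) and (ii). If $mn>4$, then $m+n>4$, so in both parts the hypothesis is $abc^{m+n-4}>1$.

\subsection{A sequence of integral points}

\begin{proposition}\label{prop:points}
Suppose that $abc^{m+n-4}>1$. After interchanging $x$ and $y$ if necessary, there are points $P_k\in Y(\Zpos)$ and real numbers $h_k$ such that
\[
\eta_k(P_k)=-h_k,\qquad \eta_{k+1}(P_k)=-h_{k+1},\qquad \lim_{k\to+\infty}h_k=+\infty.
\]
\end{proposition}

\begin{proof}
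Let $\alpha$ and $\beta$ be the contents of $A$ and $B$. Let $(g_0,g_1)$ be one of the pairs $(1,1)$, $(\beta,1)$, $(1,\alpha)$, to be chosen below. In each case $x$, $y$ and $z=G/xy$ are Laurent polynomials in $x/g_0$ and $y/g_1$ with integer coefficients.

For each $k$, let $g_k\in\Q_{>0}$ be the content of $X_k$ as a Laurent polynomial in $x/g_0$ and $y/g_1$. For a prime $p$, let $v_p$ be the Gauss extension of the $p$-adic valuation with respect to these two variables. Then $v_p(X_k)=v_p(g_k)$, and $v_p$ is monomial in every chart by Lemma~\ref{lem:monomial}.

Let $P_k\in Y(\R_{>0})$ be the point with $X_k=g_k$ and $X_{k+1}=g_{k+1}$. Write any of $x,y,z$ as $\sum c_{ij}X_k^iX_{k+1}^j$ with $c_{ij}\in\Q$. This function has $v_p\geq0$ for every $p$, so every $c_{ij}g_k^ig_{k+1}^j$ is an integer. Thus $P_k\in Y(\Zpos)$.

The first two assertions hold with $h_k=-d_k^{-1/2}\log(\ell_kg_k^{d_k})$. The constant and leading terms of $F_k$ give
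\[
v_p(g_{k-1}g_{k+1})=v_p(F_k(X_k))\leq\min\big(0,\,v_p(\ell_kg_k^{d_k})\big)
\]
for every $p$. Hence $g_{k-1}g_{k+1}\leq\min(1,\ell_kg_k^{d_k})$, and $(h_k)$ satisfies \eqref{eq:convex}. By Lemma~\ref{lem:convex} and symmetry, it is enough to choose $(g_0,g_1)$ so that $(h_k)$ is not constant.

If $\beta>1$, then passing from $(1,1)$ to $(\beta,1)$ changes $h_0$ but not $h_1$. So one of these two choices has $h_0\neq h_1$. The case $\alpha>1$ is symmetric.

If $\alpha=\beta=1$, then $g_0=g_1=1$ and $g_2=g_{-1}=1/c$. Since $\ell_0=a/c$ and $\ell_1=b/c$, the equalities $h_0=h_2$ and $h_1=h_{-1}$ read $a^2c^{m-2}=1$ and $b^2c^{n-2}=1$. Together they would give $a^2b^2c^{m+n-4}=1$. As $m+n\geq4$, this contradicts $abc^{m+n-4}>1$.
\end{proof}

\subsection{Orbits and density}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i) and (ii)]
By Lemma~\ref{lem:convex}, the function $P\mapsto\inf_j\eta_j(P)$ is finite on $Y(\R_{>0})$. It is constant on $\sigma$-orbits, and its value at $P_k$ is at most $-h_k$. So the points $P_k$ lie in infinitely many $\sigma$-orbits. By Proposition~\ref{prop:aut}, they lie in infinitely many $\Aut_\C(Y)$-orbits.

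It remains to prove density when $mn=4$. Take $k$ large, write $\eta_j=\eta_j(P_k)$, and put $D_k=\eta_{k-1}-\eta_k$. By \eqref{eq:convex}, $\eta_{k-1}\geq-\eta_{k+1}=h_{k+1}\geq0$. Hence $D_k\geq h_k+h_{k+1}$ tends to infinity. Convexity gives
\[
\eta_j\geq(k-1-j)D_k\qquad(j\leq k-1).
\]
As $d_j\leq4$, \eqref{eq:error} shows that $\varepsilon_1+\dots+\varepsilon_{k-1}$ is bounded independently of $k$. Since $\sqrt{mn}=2$, summing \eqref{eq:eta} over $1\leq j\leq k-1$ gives $\eta_0-\eta_1=D_k+O(1)$. Also $\eta_0\geq(k-1)D_k$. Therefore, along the sequence $P_k$,
\begin{equation}\label{eq:growth}
\eta_0\to\infty,\qquad \eta_0-\eta_1\to\infty,\qquad (\eta_0-\eta_1)/\eta_0\to0.
\end{equation}

Suppose that an irreducible curve contains infinitely many $P_k$. As in \cite[\S5.4]{dSGZ}, pass to a subsequence that converges on the smooth projective model of the curve. The limit is a pole of $x$. Let $t$ be a local parameter there and put $\tau=-\log|t|$, so that $\tau\to\infty$. Then $\eta_0=e_0\tau+O(1)$ and $\eta_1=e_1\tau+O(1)$ for constants $e_0>0$ and $e_1$. The third limit in \eqref{eq:growth} gives $e_0=e_1$, and this contradicts the second. So every curve contains only finitely many $P_k$. Since $Y_\C$ is irreducible, the points $P_k$ are Zariski dense.
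\end{proof}

\section{Reducible exchange polynomials}\label{sec:red}
In this section we prove Theorem~\ref{thm:A}(iii). Assume that $mn>4$ and $a=b=c=1$. A pair $(x,y)$ of positive integers then comes from a point of $Y(\Zpos)$ if and only if $x\mid B(y)$ and $y\mid A(x)$.

By symmetry we may write $A=A_1A_2$, where $A_i\in\Z[t]$ is monic of degree $m_i$ and $1\leq m_1\leq m_2$. The factors may have negative coefficients. However, $A$ has no root in $[0,\infty)$, so they are positive there and have constant term $1$.

\subsection{Limit directions}
A \emph{limit direction} of a subset $S$ of a real plane is a limit of rays through points of $S$ that tend to infinity. The number of limit directions is unchanged if the points of $S$ are moved by bounded amounts. It is also unchanged by a \emph{piecewise linear homeomorphism}, by which we mean a homeomorphism that is linear on each of finitely many sectors. Put
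\[
\mathcal L=\{(\log x,\log y):(x,y,z)\in Y(\Zpos)\}.
\]

\begin{lemma}\label{lem:two}
If $Y(\Zpos)$ meets only finitely many $\Aut_\C(Y)$-orbits, then $\mathcal L$ has at most two limit directions.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:aut}, $Y(\Zpos)$ is then a finite union of $\sigma$-orbits. Let $P\in Y(\Zpos)$. Every $X_k(P)$ is a positive integer and $\ell_k=1$, so $\eta_k\geq0$ and $0\leq\varepsilon_k\leq K$. We can rewrite \eqref{eq:eta} as
\[
\eta_{k\pm1}-\lambda\eta_k=\lambda^{-1}(\eta_k-\lambda\eta_{k\mp1})+\varepsilon_k.
\]
Since $\lambda>1$, the quantity $\eta_{k+1}-\lambda\eta_k$ is bounded for $k\geq0$, and $\eta_{k-1}-\lambda\eta_k$ is bounded for $k\leq0$. So the images in $\mathcal L$ of the points $\sigma^jP$ stay within a bounded distance of the two rays $\sqrt n\log y=\lambda^{\pm1}\sqrt m\log x\geq0$.
\end{proof}

\subsection{Systems of three divisibilities}
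Call a binary form $\Phi\in\Z[s,t]$ of positive degree \emph{admissible} if $\Phi(1,0)=\Phi(0,1)=1$ and $\Phi(s,t)>0$ for $s,t>0$. Then $\overline\Phi(s,t)=\Phi(t,s)$ is also admissible, and
\begin{equation}\label{eq:trop}
\log\Phi(s,t)=\deg\Phi\cdot\max(\log s,\log t)+O(1)\qquad(s,t>0).
\end{equation}

A \emph{system} $\cD=(\Phi_1,\Phi_2,\Phi_3;p_1,p_2,p_3)$ consists of three admissible forms and three positive integers. We write $e_i=\deg\Phi_i$. A \emph{solution} of $\cD$ is a triple $(u_1,u_2,u_3)$ of pairwise coprime positive integers with
\[
u_1\mid\Phi_1(u_2^{p_3},u_3^{p_2}),\qquad u_2\mid\Phi_2(u_3^{p_1},u_1^{p_3}),\qquad u_3\mid\Phi_3(u_1^{p_2},u_2^{p_1}).
\]
These conditions are invariant under cyclic relabelling. A solution has an image $(\log u_1,\log u_2,\log u_3)$ in the plane $W_\cD=\R^3/\R(p_1,p_2,p_3)$. Let $\operatorname{dir}(\cD)\leq\infty$ be the number of limit directions of the set of these images.

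If $p_1'=e_1p_2p_3-p_1$ is positive, the \emph{mutation} of $\cD$ at $1$ is the system
\[
\cD'=(\Phi_1,\overline\Phi_2,\overline\Phi_3;p_1',p_2,p_3).
\]
Mutations at $2$ and $3$ are defined by cyclic relabelling. This is the mutation rule for a cyclic seed of rank three in a generalised cluster algebra \cite{CS}. We check directly what we need.

\begin{lemma}\label{lem:mutation}
We have $\operatorname{dir}(\cD')=\operatorname{dir}(\cD)$.
\end{lemma}

\begin{proof}
Given a solution of $\cD$, put $u_1'=\Phi_1(u_2^{p_3},u_3^{p_2})/u_1$. Then
\[
u_1u_1'\equiv u_3^{e_1p_2}\pmod{u_2},\qquad u_1u_1'\equiv u_2^{e_1p_3}\pmod{u_3}.
\]
So $u_1'$ is prime to $u_2u_3$. By homogeneity and $e_1p_2p_3=p_1+p_1'$, we also get
\begin{align*}
(u_1')^{p_3e_2}\,\Phi_2(u_3^{p_1},u_1^{p_3})&\equiv u_3^{p_1e_2}\,\overline\Phi_2\big(u_3^{p_1'},(u_1')^{p_3}\big)\pmod{u_2},\\
(u_1')^{p_2e_3}\,\Phi_3(u_1^{p_2},u_2^{p_1})&\equiv u_2^{p_1e_3}\,\overline\Phi_3\big((u_1')^{p_2},u_2^{p_1'}\big)\pmod{u_3}.
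\end{align*}
Hence $(u_1',u_2,u_3)$ is a solution of $\cD'$. Mutating again at $1$ returns the original system and solution, so we have a bijection between solutions.

By \eqref{eq:trop}, this bijection acts on logarithms, up to a bounded error, by
\[
(L_1,L_2,L_3)\longmapsto\big(e_1\max(p_3L_2,p_2L_3)-L_1,\ L_2,\ L_3\big).
\]
This involution turns translation by $t(p_1,p_2,p_3)$ into translation by $t(p_1',p_2,p_3)$. It therefore induces a piecewise linear homeomorphism $W_\cD\to W_{\cD'}$.
\end{proof}

For a polynomial $F$, write $F^h(s,t)=t^{\deg F}F(s/t)$. The system attached to $Y$ is
\[
\cD_0=\big(B^h,\ A_2^h,\ \overline{A_1^h};\ n,1,1\big).
\]

\begin{lemma}\label{lem:base}
The set $\mathcal L$ has at least $\operatorname{dir}(\cD_0)$ limit directions.
\end{lemma}

\begin{proof}
Given a solution of $\cD_0$, put
\[
x=B^h(u_2,u_3)/u_1,\qquad y=u_2A_1(x)/u_3.
\]
Then $x$ is a positive integer, with $xu_1\equiv u_3^n\pmod{u_2}$ and $xu_1\equiv u_2^n\pmod{u_3}$. Hence
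\begin{align*}
u_1^{m_2}A_2(x)&\equiv A_2^h(u_3^n,u_1)\equiv0\pmod{u_2},\\
u_1^{m_1}A_1(x)&\equiv A_1^h(u_2^n,u_1)\equiv0\pmod{u_3}.
\end{align*}
So $u_2\mid A_2(x)$ and $u_3\mid A_1(x)$, and $y$ is a positive integer dividing $A(x)$.

Since $A_1(0)=1$, the integer $u_3$ is prime to $x$, and $yu_3\equiv u_2\pmod x$. Thus $u_3^nB(y)\equiv B^h(u_2,u_3)\equiv0\pmod x$, and $x\mid B(y)$. Therefore $(\log x,\log y)\in\mathcal L$.

Use the coordinates $w=L_2-L_3$ and $w'=L_1-nL_3$ on $W_{\cD_0}$, where $L_i=\log u_i$. By \eqref{eq:trop}, the point $(\log x,\log y)$ is within a bounded distance of
\[
\big(\xi,\ w+m_1\max(0,\xi)\big),\qquad\text{where }\xi=n\max(0,w)-w'.
\]
This formula defines a piecewise linear homeomorphism $W_{\cD_0}\to\R^2$.
\end{proof}

The next lemma uses the Markov-type rule for mutating a cyclic quiver with three vertices; compare \cite{BBH}. It is where the construction needs $mn>4$.

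\begin{lemma}\label{lem:large}
Repeated mutation of $\cD_0$ produces systems in which $\min(p_1,p_2,p_3)$ is arbitrarily large.
\end{lemma}

\begin{proof}
Put $s_i=p_i\sqrt{e_je_k}$, where $\{i,j,k\}=\{1,2,3\}$. Mutation at $i$ replaces $s_i$ by $s_js_k-s_i$, and it is defined when this number is positive.

Let $\mu=m_1n$ and $\nu=m_2n$. Then $1\leq\mu\leq\nu$ and $\mu+\nu=mn\geq5$. It follows that $\nu\geq3$, $\mu\nu\geq4$ and $\mu(\nu-1)\geq3$. For $\cD_0$ we have $(s_1,s_2,s_3)=(\sqrt{\mu\nu},\sqrt\mu,\sqrt\nu)$. Mutating at $2$ and then at $3$ gives
\[
\big(\sqrt{\mu\nu},\ \ \sqrt\mu\,(\nu-1),\ \ \sqrt\nu\,(\mu(\nu-1)-1)\big).
\]
All three entries are at least $2$, and the last exceeds $2$.

Whenever $2\leq s_i\leq s_j\leq s_k$ and $s_k>2$, we have $s_js_k-s_i>2s_j-s_i\geq s_i$. So mutation at a smallest entry increases the integer $p_i$, and hence increases $s_i$ by at least $1$. Repeating this makes all the entries tend to infinity.
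\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}(iii)}
The forms in any system obtained from $\cD_0$ are $B^h$, $A_2^h$ and $A_1^h$, up to interchanging their variables. By \eqref{eq:trop}, there is $\gamma>0$ such that all of them satisfy $\Phi(s,t)\geq\gamma\max(s,t)^{\deg\Phi}$ for $s,t>0$. Use Lemma~\ref{lem:large} to choose such a system $\cD$ with $p_i\geq2$ and $\gamma\,2^{p_i-2}>1$ for all $i$.

We construct solutions of $\cD$ with $u_3=1$. Put
\[
\widetilde F_0(t)=\Phi_2(1,t^{p_3}),\qquad \widetilde F_1(t)=\Phi_1(t^{p_3},1).
\]
These polynomials are monic with constant term $1$. A triple $(u_1,u_2,1)$ of positive integers is a solution exactly when
\begin{equation}\label{eq:sub}
u_1\mid\widetilde F_1(u_2),\qquad u_2\mid\widetilde F_0(u_1);
\end{equation}
coprimality is automatic.

Define $\widetilde F_k$ and numbers $x_k$ by \eqref{eq:exchange}, starting from $\widetilde F_0,\widetilde F_1$ and $x_0=x_1=1$. The $x_k$ are positive, and they are integers by Lemma~\ref{lem:laurent} with $\Lambda=\Z$. Since $\widetilde F_{k+4}=\widetilde F_k$, every pair $(u_1,u_2)=(x_{4j},x_{4j+1})$ satisfies \eqref{eq:sub}.

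We claim that these pairs are unbounded. By the choice of $\cD$,
\[
\widetilde F_k(t)\geq\gamma t^{p_3}>t^2\qquad(t\geq2,\ k\in\Z).
\]
We have $B(1)\geq2$ and $A_1(1)A_2(1)=A(1)\geq2$. So at most one of the positive integers $\Phi_i(1,1)$ equals $1$, and $\widetilde F_1(1)\geq2$ or $\widetilde F_0(1)\geq2$. In the first case $x_2\geq2>x_1$. Then $x_{k+1}>x_k^2/x_{k-1}>x_k$ for all $k\geq2$, by induction. In the second case the same argument applies as $k\to-\infty$. This proves the claim.

By \eqref{eq:sub}, each of $\log u_1$ and $\log u_2$ is at most a constant multiple of the other, plus a constant. The solutions just constructed therefore have a limit direction in the image in $W_\cD$ of the open quadrant $\{L_3=0,\ L_1>0,\ L_2>0\}$. By cyclic symmetry, the same holds for the corresponding quadrants in $L_1=0$ and $L_2=0$.

Each class in $W_\cD$ has exactly one representative with $\min_iL_i=0$, so the three quadrants have disjoint images. Thus $\operatorname{dir}(\cD)\geq3$. By Lemmas~\ref{lem:mutation} and~\ref{lem:base}, the set $\mathcal L$ has at least three limit directions. Lemma~\ref{lem:two} completes the proof. \qed

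\section{Counting points in affine type}\label{sec:count}
In this section $G=x^2+by^2+1$ with $b\geq2$. The descent in the next lemma is that of \cite[\S6.3]{dSGZ}, which goes back to \cite[Lemma~14]{Sch}. In \cite{dSGZ} it is started from the pair $(1,1)$; here we start it from an arbitrary divisor of $b^r+1$.

\begin{lemma}\label{lem:divisors}
For $r\geq1$, the number of points of $Y(\Zpos)$ with $\max(x,y,z)\leq b^{(r+1)(r+2)}$ is at least the number of positive divisors of $b^r+1$.
\end{lemma}

\begin{proof}
Let $e$ be a positive divisor of $b^r+1$. Put
\[
z=be+\frac{b^r+1}{e},\qquad q(s,t)=bs^2-zst+t^2.
\]
Then $e\leq z\leq b(b^r+1)+1\leq b^{r+2}$. Starting from $(s_r,t_r)=(e,1)$, define
\[
(s_{j-1},t_{j-1})=\Big(\frac{zs_j-t_j}{b},\ s_j\Big)\qquad(j=r,\dots,1).
\]
We claim that $s_j,t_j$ are positive integers with $q(s_j,t_j)=-b^j$, and that they are prime to $b$ when $j\geq1$. This is clear for $j=r$. If it holds for some $j\geq1$, then
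\[
t_j(zs_j-t_j)=b(s_j^2+b^{j-1}).
\]
As $t_j$ is prime to $b$, the number $s_{j-1}$ is a positive integer with $s_{j-1}t_j=s_j^2+b^{j-1}$. It is prime to $b$ if $j\geq2$. Moreover, $q(s_{j-1},t_{j-1})=s_j^2-s_{j-1}t_j=-b^{j-1}$. This proves the claim.

For $j=0$ the claim says that $(t_0,s_0,z)\in Y(\Zpos)$. Since $s_{j-1}<zs_j$, all three coordinates are at most $z^{r+1}\leq b^{(r+1)(r+2)}$. Running the recursion backwards recovers $e$ from this point, so distinct divisors give distinct points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $r$ be the product of the first $j$ primes greater than $3$. By Zsigmondy's theorem \cite{Zsi}, for every integer $k>6$ there is a prime modulo which $b$ has order exactly $k$. Apply this with $k=2d$ for each divisor $d>1$ of $r$. The resulting $2^j-1$ primes are distinct. Each divides $b^d+1$, and hence $b^r+1$, because $r/d$ is odd. So $b^r+1$ has at least $2^{2^j-1}$ divisors.

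Take $j$ maximal with $b^{(r+1)(r+2)}\leq N$. The prime number theorem gives $\log r\sim j\log j$, so
\[
j\sim\frac{\log\log N}{2\log\log\log N}.
\]
Since $\frac12\log2>\frac13$, the lower bound follows from Lemma~\ref{lem:divisors}.

Now let $\psi:\A^1_\C\to Y_\C$ be a morphism whose image contains a point $P\in Y(\Zpos)$. Each $\psi^*X_k$ is a nonzero polynomial. By \eqref{eq:exchange}, the degrees of these polynomials form an arithmetic progression indexed by $\Z$. The degrees are nonnegative, so they are all equal. In particular $\deg\psi^*x=\deg\psi^*y$, and the equation of $Y$ shows that $\psi^*z$ is a constant $z_0$.

Evaluating at $P$ gives $z_0>2\sqrt b$. So $x^2-z_0xy+by^2$ is a product of two independent linear forms. Their pullbacks are polynomials with product $-1$, so both are constant. Hence $\psi$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BW}]
By Theorem~\ref{thm:B}, we need only check that $Y$ is smooth and log K3. Its projective closure is
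\[
xyz=w(x^2+by^2+w^2).
\]
The partial derivatives show that the only singular point is $[x:y:z:w]=[0:0:1:0]$, which lies at infinity. Near it the equation is $xy-w(x^2+by^2)=w^3$.

Factoring the left side as a quadratic form in $x$ and $y$ gives local analytic coordinates in which the equation is $uv=w^3$. This is an $A_2$ singularity, so the minimal resolution is crepant. The plane section $w=0$ is an anticanonical triangle of lines. Its pullback is the sum of the three lines and the two exceptional curves, each with multiplicity one. These five smooth curves form a cycle with strict normal crossings, which is the boundary of $Y$.
\end{proof}

\end{document}
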